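\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\vphi}{{\varphi}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tan}{\operatorname{Tan}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema*}{Theorem A}
\newtheorem*{theoremb*}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Tolsa and Toro proved that a Radon measure $\mu$ with positive lower and finite upper $n$-density is $n$-rectifiable exactly when, at $\mu$-a.e.\ $x$, the difference
$$\frac{\mu(B(x,r))}{r^n}-\frac{\mu(B(x,2r))}{(2r)^n}$$
belongs to $L^2((0,1),dr/r)$, and also exactly when it tends to $0$ with $r$. We give a short proof. The square function is estimated along rays by Plancherel's theorem, with no use of uniform rectifiability. For the converse implications we show directly that the tangent measures are flat, without assuming Preiss' theorem or any result on uniform measures.
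\end{abstract}

\title[Rectifiability via density differences]{Rectifiability via density differences: a short proof of the Tolsa--Toro theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Fix integers $1\leq n\leq d$. We call a set $E\subset\R^d$ $n$-rectifiable when countably many Lipschitz images of $\R^n$ cover $\HH^n$-almost all of it. We call a Radon measure $\mu$ $n$-rectifiable when $\mu\ll\HH^n|_E$ for such a set $E$. Write $\Theta^n_*(x,\mu)$ and $\Theta^{n,*}(x,\mu)$ for the lower and upper limits of $r^{-n}\mu(B(x,r))$ as $r\to0$.

Preiss \cite{Preiss} showed that $\mu$ is $n$-rectifiable if these two limits are equal, positive and finite $\mu$-a.e. Chousionis, Garnett, Le and Tolsa \cite{CGLT} later characterized uniform rectifiability by a Carleson condition on
$$\Delta_\mu(x,r)=\frac{\mu(B(x,r))}{r^n}-\frac{\mu(B(x,2r))}{(2r)^n}.$$
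Building on both works, Tolsa and Toro \cite{TT} obtained the theorem that we reprove here.

\begin{theorem}[Tolsa--Toro]\label{teomain}
Suppose that the Radon measure $\mu$ on $\R^d$ satisfies
\begin{equation}\label{eqdens}
0<\Theta^n_*(x,\mu)\leq\Theta^{n,*}(x,\mu)<\infty
\end{equation}
at $\mu$-a.e.\ $x$. Then each of these conditions implies the other two:
\begin{itemize}
\item[(a)] $\mu$ is $n$-rectifiable.
\item[(b)] $\int_0^1\Delta_\mu(x,r)^2\,\frac{dr}r<\infty$ at $\mu$-a.e.\ $x$.
\item[(c)] $\lim_{r\to0}\Delta_\mu(x,r)=0$ at $\mu$-a.e.\ $x$.
\end{itemize}
\end{theorem}

For $n=1$, Tolsa \cite{Tolsa} showed that positive upper density suffices for (a)$\Leftrightarrow$(b). Le \cite{Le} has deduced from Theorem \ref{teomain} a version for nonlinear functions of the density ratio.

Let us compare the two proofs. In \cite{TT}, the implication (a)$\Rightarrow$(b) starts from the Carleson estimate of \cite{CGLT} for uniformly rectifiable measures. This is turned into an $L^2$ operator bound by means of David cubes, martingale differences and Carleson embedding, and then into a weak $(1,1)$ bound. We neither use nor recover these bounds. We write the density ratio of a measure on a Lipschitz graph in polar coordinates. On each ray, the graph only contributes a bounded factor and a bi-Lipschitz change of the variable $\log r$. We choose a seminorm which is stable under such changes, and Plancherel's theorem then gives the estimate (Section \ref{secgraph}). A general measure is handled by sweeping its mass onto the graph (Section \ref{secsweep}).

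The converse implications in \cite{TT} use a rigidity theorem from \cite{CGLT}, the theorem of Kirchheim and Preiss \cite{KiP} on analytic supports, and the main step of \cite{Preiss}, which separates flat from non-flat uniform measures. We replace the first two by the short arguments of Section \ref{secunif}. Since (c)$\Rightarrow$(a) contains Preiss' theorem, we also prove the third, in Sections \ref{secflat} and \ref{secend}. Its hardest part, that flatness at infinity implies flatness, was recently simplified by Pigati \cite{Pigati} using Young measures, Sobolev compactness and a convexity argument for the heat semigroup. Here that part is done by applying one linear functional to one Taylor expansion.

Several ideas are borrowed. Section \ref{secgraph} is a form of the method of rotations \cite{CZ}. Section \ref{secsweep} is a continuous version of the Calder\'on--Zygmund decomposition, and its estimate at distant points is the one in \cite{TT}. Lemma \ref{lemdistr} sharpens a comparison of large balls used in \cite[Section 3]{Tolsa}. Proposition \ref{propunif} combines Marstrand's dimension reduction \cite{Marstrand} with the analytic function of \cite{KiP}. The Gaussian moment expansions, the eigenvalue and trace arguments and the final continuity argument go back to Preiss (see also \cite{DeL}). The derivation of the cylinder in Lemma \ref{lemcyl} is as in \cite[Lemma 2.3]{Pigati}, and Pigati's rigidity proof, like ours, ends with a bounded quadratic polynomial.

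Apart from basic real analysis, we quote only the textbook facts in Subsections \ref{subrect} and \ref{subtan}. The deepest is the Marstrand--Mattila criterion, which is also used in \cite{TT}.

Balls are closed; by one-sided continuity in $r$, open balls give the same conditions (b) and (c). Constants implicit in $\lesssim$ depend only on $n$ and $d$. We write $\pi_V$ for the orthogonal projection onto a subspace $V$.

\section{Preliminaries}

\subsection{Rectifiable measures}\label{subrect}

Up to an $\HH^n$-null set, an $n$-rectifiable set is covered by countably many $n$-dimensional $C^1$ submanifolds \cite[Theorem 15.21]{Mattila}. Hence it is also covered, up to a null set, by countably many rotated graphs of $\frac12$-Lipschitz maps $\R^n\to\R^{d-n}$.

If $S$ is such a submanifold, then $r^{-n}\HH^n(S\cap B(x,r))$ converges as $r\to0$ for all $x\in S$. By differentiation of measures, $\mu(B(x,r))/\HH^n(S\cap B(x,r))$ has a finite limit at $\HH^n$-a.e.\ $x\in S$. This proves (a)$\Rightarrow$(c).

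\subsection{Tangent measures}\label{subtan}

For a Radon measure $\nu$, put $\nu_{x,r}(E)=r^{-n}\nu(x+rE)$. The set $\Tan(\mu,x)$ consists of the non-zero Radon measures that are weak limits of $c_k\,\mu_{x,r_k}$, with $c_k>0$ and $r_k\to0$. It is closed under the dilations $\nu\mapsto\nu_{0,r}$ and under non-zero weak limits. If \eqref{eqdens} holds at $x$, then every sequence $\mu_{x,r_k}$ with $r_k\to0$ has a convergent subsequence, whose limit $\nu$ satisfies
\begin{equation}\label{eqgrowth}
\Theta^n_*(x,\mu)\,r^n\leq\nu(B(0,r))\leq\Theta^{n,*}(x,\mu)\,r^n\qquad\mbox{for all $r>0$.}
\end{equation}
In this case $\Tan(\mu,x)$ is the set of positive multiples of these limits. Recall also that if $\nu_k\to\nu$ weakly, then each point of $\supp\nu$ is a limit of points $x_k\in\supp\nu_k$.

A measure is \emph{flat} if it equals $c\,\HH^n|_V$, with $c>0$ and $V$ an $n$-dimensional linear subspace. A measure $\nu$ is \emph{$n$-uniform} if, for some $c>0$, $\nu(B(x,r))=c\,r^n$ whenever $x\in\supp\nu$ and $r>0$.

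\begin{theorema*}[{\cite[Theorem 14.16]{Mattila}}]
Let $\mu$ be a Radon measure. For $\mu$-a.e.\ $x$, if $\nu\in\Tan(\mu,x)$ and $y\in\supp\nu$, then $\nu_{y,1}\in\Tan(\mu,x)$.
\end{theorema*}

\begin{theoremb*}[{Marstrand--Mattila, \cite[Theorem 16.7]{Mattila}}]
Let $\mu$ be a Radon measure. If, at $\mu$-a.e.\ $x$, \eqref{eqdens} holds and all members of $\Tan(\mu,x)$ are flat, then $\mu$ is $n$-rectifiable.
\end{theoremb*}

\subsection{An oscillation seminorm}

For a scalar or vector valued measurable function $G$ on $(0,\infty)$, set
$$\omega_G(\tau)^2=\int_0^\infty|G(\tau t)-G(t)|^2\,\frac{dt}t$$
and
$$[G]^2=\int_{1/2}^2\omega_G(\tau)^2\,\frac{d\tau}\tau=\iint_{1/2\leq s/t\leq2}|G(s)-G(t)|^2\,\frac{ds}s\,\frac{dt}t.$$

\begin{lemma}\label{lemchange}
Let $\rho$ be a locally Lipschitz bijection of $(0,\infty)$ with $\frac12\leq t\rho'(t)/\rho(t)\leq2$ a.e. Then $\omega_{G\circ\rho^{-1}}(2)\lesssim[G]$.
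\end{lemma}

\begin{proof}
For any function, the triangle inequality gives $\omega(\tau\tau')\leq\omega(\tau)+\omega(\tau')$. Averaging $\omega(2)\leq\omega(\tau)+\omega(2/\tau)$ over $\tau\in[1,2]$, we get $\omega_{G\circ\rho^{-1}}(2)\lesssim[G\circ\rho^{-1}]$. Now substitute $\rho(s),\rho(t)$ for the variables of the double integral. Since $\log\rho$ is a $2$-bi-Lipschitz function of $\log t$,
\[
[G\circ\rho^{-1}]^2\leq4\int_{1/4}^4\omega_G(\tau)^2\,\frac{d\tau}\tau=8\int_{1/2}^2\omega_G(\tau^2)^2\,\frac{d\tau}\tau\leq32\,[G]^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemplan}
Let $f\in L^2(\R^n)$ be scalar or vector valued, let $\theta\in S^{n-1}$, and let $k\geq0$ be an integer. Then the functions $F_u(t)=\int_0^1f(u+st\theta)\,s^k\,ds$ satisfy
$$\int_{\R^n}[F_u]^2\,du\lesssim\|f\|_2^2.$$
\end{lemma}

\begin{proof}
For fixed $t$, the function $u\mapsto F_u(t)$ has Fourier transform $m(t\,\theta\cdot\xi)\widehat f(\xi)$, where $m(\zeta)=\int_0^1e^{is\zeta}s^k\,ds$. We have $|m'|\leq1$ and, integrating by parts, $|m(\zeta)|\leq2/|\zeta|$. So $|m(\tau\zeta)-m(\zeta)|\lesssim\min(|\zeta|,|\zeta|^{-1})$ for $\tau\in[\frac12,2]$. Since $\int_0^\infty\min(t,t^{-1})^2\,\frac{dt}t=1$, Plancherel's theorem gives the claim.
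\end{proof}

\section{The square function on a Lipschitz graph}\label{secgraph}

For a finite signed measure $\nu$, let
$$T\nu(x)=\left(\int_0^\infty\Delta_\nu(x,r)^2\,\frac{dr}r\right)^{1/2}.$$
Let $A:\R^n\to\R^{d-n}$ be $\frac12$-Lipschitz and put $\gamma(u)=(u,A(u))$. For $f\in L^1(\R^n)$, denote by $\sigma_f$ the image of $f\,du$ under $\gamma$.

\begin{propo}\label{propgraph}
If $f\in L^2(\R^n)$ vanishes outside a ball $B\subset\R^n$, then
$$\int_BT\sigma_f(\gamma(u))\,du\lesssim|B|^{1/2}\,\|f\|_2.$$
\end{propo}

\begin{proof}
For $u\in B$ and $\theta\in S^{n-1}$, define
$$F(t)=\int_0^1f(u+st\theta)\,s^{n-1}\,ds,\qquad D(t)=\int_0^1(\chi_B\,\partial_\theta A)(u+st\theta)\,ds,$$
and $\rho(t)=t\,(1+|D(t)|^2)^{1/2}$. The function $tD(t)$ is $\frac12$-Lipschitz and $|D|\leq\frac12$. Hence
$$\frac{t\rho'(t)}{\rho(t)}=\frac{1+D\cdot(tD)'}{1+|D|^2}\in\bigl[\tfrac12,2\bigr]\qquad\mbox{for a.e.\ $t$.}$$
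If $u+t\theta\in B$, then $tD(t)=A(u+t\theta)-A(u)$ because $B$ is convex, and so $\rho(t)=|\gamma(u+t\theta)-\gamma(u)|$. As $f$ vanishes outside $B$, polar coordinates centered at $u$ give
$$\frac{\sigma_f(B(\gamma(u),r))}{r^n}=\int_{S^{n-1}}\frac1{r^n}\int_0^{\rho^{-1}(r)}f(u+t\theta)\,t^{n-1}\,dt\,d\theta=\int_{S^{n-1}}G(\rho^{-1}(r))\,d\theta,$$
where $G=(1+|D|^2)^{-n/2}F$. (On $S^0$ we use counting measure.)

The factor $(1+|D|^2)^{-n/2}$ is a bounded Lipschitz function of $D$. Also $|F|\leq M_\theta f(u)$, where $M_\theta$ is the one-dimensional Hardy--Littlewood maximal operator in the direction $\theta$. So Minkowski's inequality and Lemma \ref{lemchange} yield
$$T\sigma_f(\gamma(u))\lesssim\int_{S^{n-1}}[G]\,d\theta\lesssim\int_{S^{n-1}}\bigl([F]+M_\theta f(u)\,[D]\bigr)\,d\theta.$$
For each $\theta$, by Cauchy--Schwarz, Lemma \ref{lemplan} and the maximal theorem on lines,
\[
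\int_B\bigl([F]+M_\theta f\,[D]\bigr)\,du\lesssim|B|^{1/2}\|f\|_2+\|M_\theta f\|_2\,\|\chi_B\,\partial_\theta A\|_2\lesssim|B|^{1/2}\|f\|_2.\qedhere
\]
\end{proof}

\section{$n$-rectifiability implies finiteness of the square function}\label{secsweep}

We now prove (a)$\Rightarrow$(b). The integral in (b) depends only on $\mu|_{B(x,2)}$, so we may take $\mu$ compactly supported. By Subsection \ref{subrect} and the finiteness of the upper density, $\mu$ is carried by countably many compact sets which, after a rotation, have the form
$$K=\bigl\{x\in\gamma(\R^n)\cap\supp\mu:\ \mu(B(x,r))\leq L\,r^n\mbox{ for all }r>0\bigr\},$$
with $\gamma$ as above and $L<\infty$. Fix such a set $K\neq\varnothing$, and let $\pi$ be the projection onto $\R^n$. The image of $\mu|_K$ under $\pi$ gives mass at most $L(3r)^n$ to each ball of radius $r$. Thus $\mu|_K=\sigma_f$ for a bounded function $f$ vanishing off $\pi K$, and it suffices to prove
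\begin{equation}\label{eqgoal}
\int_{\pi K}T\mu(\gamma(u))\,du<\infty.
\end{equation}

For $y\notin K$, let $\ell_y=\dist(y,K)$ and let $B_y\subset\R^n$ be the ball with center $\pi y$ and radius $\ell_y$. If $p\in K$ is nearest to $y$, then $\pi p\in B_y$, and so $\gamma(B_y)\subset B(p,3\ell_y)\subset B(y,4\ell_y)$. We spread the mass at $y$ over $\gamma(B_y)$. That is, we put
$$\vphi_y=\frac{\chi_{B_y}}{|B_y|},\qquad g=\int_{K^c}\vphi_y\,d\mu(y),\qquad\beta_y=\delta_y-\sigma_{\vphi_y}.$$
Then $\mu=\sigma_{f+g}+\int_{K^c}\beta_y\,d\mu(y)$, and by Minkowski's inequality
\begin{equation}\label{eqsplit}
T\mu\leq T\sigma_{f+g}+\int_{K^c}T\beta_y\,d\mu(y).
\end{equation}

We claim that $g\in L^2$. If $\ell_{y'}\leq\ell_y$, then $\int\vphi_y\vphi_{y'}\,du$ is at most $|B_y|^{-1}$, and it vanishes unless $|y-y'|\leq8\ell_y$. The definition of $K$ gives $\mu(B(y,8\ell_y))\leq L(9\ell_y)^n$. By symmetry in $y$ and $y'$,
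$$\|g\|_2^2\leq2\int_{K^c}\frac{\mu(B(y,8\ell_y))}{|B_y|}\,d\mu(y)\lesssim L\,\mu(\R^d).$$
Since $f+g$ has bounded support, Proposition \ref{propgraph} with a large ball shows that the first term in \eqref{eqsplit} makes a finite contribution to \eqref{eqgoal}.

For the second term it is enough to check that
\begin{equation}\label{eqatom}
\int_{\pi K}T\beta_y(\gamma(u))\,du\lesssim1\qquad\mbox{for all $y\notin K$.}
\end{equation}
For $x\in K$ we have $T\delta_y(x)\lesssim|x-y|^{-n}\leq\ell_y^{-n}$, and Proposition \ref{propgraph} gives $\int_{10B_y}T\sigma_{\vphi_y}(\gamma(u))\,du\lesssim1$. This bounds the integral over $\pi K\cap10B_y$. If $u\notin10B_y$ and $x=\gamma(u)$, then $|x-y|\geq|u-\pi y|>10\ell_y$. The measure $\beta_y$ is supported in $B(y,4\ell_y)$, has total mass $0$, and has total variation at most $2$. So $\beta_y(B(x,r))=0$ unless $\bigl|r-|x-y|\bigr|\leq4\ell_y$, and
$$T\beta_y(x)\leq2\left(\int_0^\infty\frac{\beta_y(B(x,r))^2}{r^{2n+1}}\,dr\right)^{1/2}\lesssim\frac{\ell_y^{1/2}}{|u-\pi y|^{n+1/2}}.$$
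The integral of the right side over $\R^n\setminus10B_y$ is a constant. This proves \eqref{eqatom}, and with it (a)$\Rightarrow$(b).

\section{Tangent measures are $n$-uniform if {\rm(b)} or {\rm(c)} holds}\label{secunif}

From now on assume (b) or (c). Fix a point $x_0$ where that condition, \eqref{eqdens} and the conclusion of Theorem A all hold, and put $\TT=\Tan(\mu,x_0)$. By Theorem B, it remains to show that all members of $\TT$ are flat. This section takes the first step.

\begin{propo}\label{propunif}
Every measure in $\TT$ is $n$-uniform, and at least one is flat. Moreover, any measure in $\TT$ supported in an $n$-dimensional subspace is flat.
\end{propo}

\begin{lemma}\label{lemdistr}
For $\nu\in\TT$, the function $h_\nu(r)=\nu(B(x,r))$ does not depend on $x\in\supp\nu$, and $h_\nu(2r)=2^nh_\nu(r)$.
\end{lemma}

\begin{proof}
If $\mu_{x_0,r_k}\to\nu$, then $\Delta_\mu(x_0,r_kt)\to\Delta_\nu(0,t)$ for all but countably many $t$. Under (c) this limit is $0$. Under (b), Fatou's lemma gives, for each $R>0$,
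$$\int_0^R\Delta_\nu(0,t)^2\,\frac{dt}t\leq\liminf_{k\to\infty}\int_0^{Rr_k}\Delta_\mu(x_0,r)^2\,\frac{dr}r=0.$$
In both cases $\Delta_\nu(0,\cdot)\equiv0$ by right continuity. This holds for every $\nu\in\TT$, so Theorem A gives $\nu(B(x,2r))=2^n\nu(B(x,r))$ for all $x\in\supp\nu$ and $r>0$. Then, for $x,y\in\supp\nu$,
$$\nu(B(x,r))=\frac{\nu(B(x,2^kr))}{2^{kn}}\leq\frac{\nu(B(y,2^kr+|x-y|))}{2^{kn}}=\nu\bigl(B(y,r+2^{-k}|x-y|)\bigr).$$
Let $k\to\infty$, and then exchange $x$ and $y$.
\end{proof}

Given $\nu\in\TT$ and $R>0$, let $\E_R$ denote integration in $y$ against the probability measure proportional to $e^{-|y|^2/(2R^2)}\,d\nu(y)$. By \eqref{eqgrowth} this is well defined and $0\in\supp\nu$. By the lemma, $\int e^{-|x-y|^2/(2R^2)}\,d\nu(y)$ is the same for all $x\in\supp\nu$. In other words,
\begin{equation}\label{eqgauss}
\E_R\exp\left(\frac{x\cdot y}{R^2}-\frac{|x|^2}{2R^2}\right)=1\qquad\mbox{for all $x\in\supp\nu$.}
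\end{equation}

\begin{proof}[\bf Proof of Proposition \ref{propunif}]
Let $h$ be the function that Lemma \ref{lemdistr} associates with some member of $\TT$. Among all $\nu\in\TT$ with $h_\nu=h$, take any one whose support spans a subspace $V$ of least dimension. The function
$$H(x)=\E_1\,e^{x\cdot y}-e^{|x|^2/2},\qquad x\in V,$$
is real analytic, and it vanishes on $\supp\nu$ by \eqref{eqgauss}.

Suppose that $H\not\equiv0$. Let $k\geq1$ be the least order of vanishing of $H$ at points of $\supp\nu$, attained at $p$. Then some partial derivative $g$ of $H$ of order $k-1$ vanishes on $\supp\nu$ and has $\nabla g(p)\neq0$. Thus $\nabla g(p)\cdot(x-p)=O(|x-p|^2)$ as $x\to p$ in $\supp\nu$. The measures $\nu_{p,2^{-j}}\in\TT$ all give mass $h(r)$ to $B(0,r)$, so a subsequence converges to some $\nu'\in\TT$ with $h_{\nu'}=h$. But $\nu'$ is supported in $V\cap\nabla g(p)^\perp$, contrary to the choice of $V$.

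Hence $H\equiv0$. By uniqueness for the Laplace transform, $e^{-|y|^2/2}\,d\nu(y)$ is a multiple of the standard Gaussian measure on $V$. So $\nu$ is a multiple of Lebesgue measure on $V$. Since $h(2r)=2^nh(r)$, we get $\dim V=n$ and $h(r)=c\,r^n$. This proves the first two assertions. The third follows because the least dimension is $n$ and every minimizer is flat.
\end{proof}

\section{A non-flat tangent measure has a narrow blow-down}\label{secflat}

A \emph{blow-down} of $\nu\in\TT$ is a weak limit of $\nu_{0,R}$ along a sequence $R\to\infty$. By uniformity, every such sequence has a convergent subsequence, and its limit belongs to $\TT$. Call a measure \emph{narrow} if there is an $(n-1)$-dimensional subspace $W$ such that $|z|^2\leq n\,|\pi_Wz|^2$ on its support.

\begin{propo}\label{propflat}
If $\nu\in\TT$ has no narrow blow-down, then $\nu$ is flat.
\end{propo}

Fix such a measure $\nu$ and put $\Sigma=\supp\nu$. Since $\nu$ is $n$-uniform, under $\E_R$ the variable $|y|/R$ is distributed as the length of a standard Gaussian vector in $\R^n$. In particular,
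\begin{equation}\label{eqtrace}
\E_R|y|^2=nR^2,
\end{equation}
and $\E_R\,e^{C|y|/R}$ is finite and independent of $R$ for every $C$. This bound controls all the Taylor remainders below. It also lets us pass to a blow-down in $\E_R\,\psi(y/R)$, for any continuous $\psi$ of polynomial growth.

\begin{lemma}\label{lemcyl}
There are an $n$-dimensional subspace $V$ and a vector $b\in V^\perp$ such that every blow-down of $\nu$ is flat with support $V$, $\lim_{R\to\infty}\E_R\,y=b$, and
\begin{equation}\label{eqcyl}
|\pi_{V^\perp}x|^2=2\,b\cdot x\qquad\mbox{for all $x\in\Sigma$.}
\end{equation}
\end{lemma}

\begin{proof}
Put $b_R=\E_R\,y$ and $Q_R(x)=R^{-2}\,\E_R(x\cdot y)^2$. The quadratic form $Q_R$ is nonnegative and has trace $n$, by \eqref{eqtrace}. Expanding \eqref{eqgauss} to second order, we get
$$2\,b_R\cdot x+Q_R(x)=|x|^2+O_x(R^{-1})\qquad\mbox{for $x\in\Sigma$, $R\geq1$.}$$
So $b_R\cdot x$ is bounded for each $x\in\Sigma$. Since $b_R$ lies in the span of $\Sigma$, it is bounded. Thus any sequence $R\to\infty$ has a subsequence along which $b_R\to b$, $\nu_{0,R}\to\lambda$ and $Q_R\to Q$, where $Q$ is the form $Q_1$ associated with $\lambda$. Then
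\begin{equation}\label{eqquad}
2\,b\cdot x+Q(x)=|x|^2\qquad\mbox{for $x\in\Sigma$.}
\end{equation}
Each $z\in\supp\lambda$ is a limit of points $x_R/R$ with $x_R\in\Sigma$, and so $Q(z)=|z|^2$.

Let $q_1\geq\dots\geq q_d\geq0$ be the eigenvalues of $Q$, and let $W$ be spanned by the first $n-1$ vectors of a corresponding orthonormal eigenbasis. As $\sum q_i=n$, we have $q_n=1-\delta$ with $\delta\geq0$, and $q_1\leq n-(n-1)q_n=1+(n-1)\delta$. Therefore, on $\supp\lambda$,
$$0=Q(z)-|z|^2\leq(n-1)\delta\,|\pi_Wz|^2-\delta\,|\pi_{W^\perp}z|^2=\delta\,\bigl(n|\pi_Wz|^2-|z|^2\bigr).$$
Since $\lambda$ is not narrow, $\delta=0$. Hence $Q(x)=|\pi_Vx|^2$ for an $n$-dimensional subspace $V$, and \eqref{eqquad} becomes \eqref{eqcyl}. As $Q$ vanishes on $V^\perp$, the measure $\lambda$ is supported in $V$, so it is flat by Proposition \ref{propunif}. By \eqref{eqcyl}, $b\cdot x\geq0$ on $\Sigma$, hence also on $\supp\lambda=V$. Thus $b\in V^\perp$.

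Now \eqref{eqcyl} says that $|\pi_{V^\perp}x-b|=|b|$ on $\Sigma$. So $\Sigma$ lies within bounded distance of $V$, every blow-down is supported in $V$, and $V$ does not depend on the subsequence. Neither does $b$, because it lies in the span of $\Sigma$ and satisfies \eqref{eqcyl}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{propflat}]
By \eqref{eqcyl} and Proposition \ref{propunif}, it suffices to show that $b=0$. Identify $V$ with $\R^n$. In $V\times V^\perp$, write the points $x,y\in\Sigma$ as
$$x=(u,a),\qquad y=(Rz,\,b+w).$$
By Lemma \ref{lemcyl}, $a$ is bounded, $|a|^2=2\,a\cdot b$ and $|w|=|b|$. Moreover, as $R\to\infty$, $\E_R\,w\to0$ and the law of $z$ tends to the standard Gaussian measure $N$ on $\R^n$. From \eqref{eqtrace} we get
\begin{equation}\label{eqdefect}
R^2\,\E_R(|z|^2-n)=-\E_R|b+w|^2\longrightarrow-2|b|^2.
\end{equation}
The normalizing factor in $\E_R$ is a constant times $R^{-n}$, so
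$$R\,\frac d{dR}\,\E_R(b\cdot w)=\E_R\bigl[(R^{-2}|y|^2-n)\,b\cdot w\bigr]=\E_R\bigl[(|z|^2-n)\,b\cdot w\bigr]+O(R^{-2}).$$
Since $\E_R(b\cdot w)$ is bounded, this tends to $0$ along some sequence $R\to\infty$. Pass to a subsequence along which the vectors
$$M_{ij}=\lim\E_R\bigl[(z_iz_j-\delta_{ij})\,w\bigr]\in V^\perp,\qquad1\leq i,j\leq n,$$
exist. All the limits below are taken along it. By its choice,
\begin{equation}\label{eqtrM}
b\cdot\sum_iM_{ii}=0.
\end{equation}

Next we construct a functional that picks out the terms quadratic in $u$. Let $\PP$ be the finite dimensional space of functions on $\Sigma$ spanned by the monomials $u^\alpha a^\beta$ with $|\alpha|+2|\beta|\leq4$. Let $\PP_2$ be spanned by those with $|\alpha|\leq2$. On $\PP_2$ define $\Lambda p=\lim R^{-2}\,\E_R\,p(y)$. This limit exists: it is $0$ for the monomials with $|\alpha|\leq1$, and
$$\Lambda(u_iu_j)=\delta_{ij},\qquad\Lambda(u_iu_j\,a)=\delta_{ij}\,b+M_{ij}.$$
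The remaining monomials are the $u^\alpha$ with $|\alpha|=3,4$, and they are linearly independent modulo $\PP_2$. Indeed, the elements of $\PP_2$ are $O(1+|u|^2)$ on $\Sigma$. A polynomial in $u$ of degree $3$ or $4$ cannot satisfy this bound, because on blowing down its leading part would vanish on $V$. So we may extend $\Lambda$ linearly to $\PP$ by setting it equal to $0$ on these monomials. Like any linear functional on a finite dimensional space of functions, $\Lambda$ is a finite linear combination of evaluations at points of $\Sigma$.

With $\ve=1/R$, and using $|a|^2=2\,a\cdot b$, the identity \eqref{eqgauss} reads
$$\E_R\bigl[e^{\ve\,u\cdot z-\ve^2|u|^2/2}\;e^{\ve^2a\cdot w}-1\bigr]=0\qquad\mbox{for $(u,a)\in\Sigma$.}$$
Replace the integrand by its Taylor polynomial of degree $4$ in $\ve$, keeping $z$ and $w$ fixed. The left side becomes a function $p_R\in\PP$ which is $O_x(\ve^5)$ at each $x\in\Sigma$. Hence $\Lambda p_R=O(\ve^5)$. The only terms of $p_R$ that contribute to $\Lambda p_R$ are those quadratic in $u$, namely
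$$\frac{\ve^2}2\sum_{i,j}u_iu_j\;\E_R\bigl[(z_iz_j-\delta_{ij})(1+\ve^2\,a\cdot w)\bigr].$$
Applying $\Lambda$ and multiplying by $2R^4$, we obtain
$$R^2\,\E_R(|z|^2-n)+\sum_{i,j}(\delta_{ij}\,b+M_{ij})\cdot\E_R\bigl[(z_iz_j-\delta_{ij})\,w\bigr]=O(R^{-1}).$$
By \eqref{eqdefect} and \eqref{eqtrM}, in the limit this becomes
\begin{equation}\label{eqM}
\sum_{i,j}|M_{ij}|^2=2|b|^2.
\end{equation}

Finally, let $q(z)=\frac12\sum_{i,j}(z_iz_j-\delta_{ij})M_{ij}$. By the definition of $M_{ij}$, $\E_R[w\cdot q(z)]\to\frac12\sum|M_{ij}|^2$. Since $M_{ij}=M_{ji}$, the fourth moments of $N$ give $\E_R|q(z)|^2\to\int|q|^2\,dN=\frac12\sum|M_{ij}|^2$. By \eqref{eqM}, both limits equal $|b|^2$. As $|w|=|b|$,
$$\int\bigl(|q|-|b|\bigr)^2\,dN\leq\lim\E_R|q(z)-w|^2=|b|^2-2|b|^2+|b|^2=0.$$
So the polynomial $q$ is bounded, and therefore all the $M_{ij}$ vanish. By \eqref{eqM}, $b=0$.
\end{proof}

\section{Proof of {\rm(b)$\Rightarrow$(a)} and {\rm(c)$\Rightarrow$(a)}}\label{secend}

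For a Radon measure $\nu$, let
$$\Phi(\nu)=\min_W\int(1-|z|)_+\,\bigl(|z|^2-n|\pi_Wz|^2\bigr)_+\,d\nu(z),$$
where $W$ runs over the compact set of $(n-1)$-dimensional subspaces. The functional $\Phi$ is weakly continuous and rotation invariant, and it vanishes on narrow measures. It is positive on flat measures, because every $n$-dimensional subspace contains a line of $W^\perp$. So by \eqref{eqgrowth} there is $\eta>0$ such that $\Phi>\eta$ on every flat limit of $\mu_{x_0,r}$ as $r\to0$. By Proposition \ref{propunif} there is such a limit, say $\nu_0=\lim\mu_{x_0,r_k}$.

Suppose that $\TT$ contains a non-flat measure. By Proposition \ref{propflat} it contains a narrow one, so the continuous function $r\mapsto\Phi(\mu_{x_0,r})$ has lower limit $0$ as $r\to0$. For large $k$ we can therefore choose $0<s_k<r_k$ with
$$\Phi(\mu_{x_0,s_k})=\eta\qquad\mbox{and}\qquad\Phi(\mu_{x_0,r})\geq\eta\quad\mbox{for $s_k\leq r\leq r_k$.}$$
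Along a subsequence, $\mu_{x_0,s_k}\to\nu\in\TT$ and $s_k/r_k\to\tau\in[0,1]$. Since $\Phi(\nu)=\eta$, the measure $\nu$ is not flat. Hence $\tau=0$, as otherwise $\nu=(\nu_0)_{0,\tau}=\nu_0$. It follows that
$$\Phi(\nu_{0,R})=\lim_{k\to\infty}\Phi(\mu_{x_0,Rs_k})\geq\eta\qquad\mbox{for every $R\geq1$.}$$
Thus $\nu$ has no narrow blow-down, which contradicts Proposition \ref{propflat}.

So all members of $\Tan(\mu,x_0)$ are flat for $\mu$-a.e.\ $x_0$, and $\mu$ is $n$-rectifiable by Theorem B. This completes the proof of Theorem \ref{teomain}.\qed

\end{document}
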